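\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}

\numberwithin{equation}{section}

\begin{document}
\title{Q-systems, principal minors and cluster positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Francesco and Kedem that the
solution of the $A_r$ $Q$-system is a positive Laurent polynomial of
the initial data along any Motzkin path. To the path we attach an
explicit product of elementary matrices. One application of the
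Desnanot--Jacobi identity shows that the leading principal minors of
its powers solve the system, and positivity follows from the
Cauchy--Binet formula. The argument treats all paths, all nodes and
all times at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $A_r$ $Q$-system is a family of quadratic recursion relations which
first arose for characters of Kirillov--Reshetikhin modules \cite{KR}.
After a change of signs, its equations become exchange relations in a
cluster algebra \cite{Ke07}, and its sets of initial data become
clusters. Di Francesco and Kedem \cite[Theorem 7.11]{DFK} proved that
the solution is a Laurent polynomial with non-negative integer
coefficients in each of these sets, as predicted by the positivity
conjecture of \cite{FZI}. The goal of this paper is to prove their
theorem from two classical determinant identities and nothing else.

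Several proofs are known. The original one passes through conserved
quantities, heaps, continued fractions and strongly non-intersecting
paths; its transfer matrices were later related to planar networks in
\cite{DFK09}. The network solution of the $T$-system \cite{DF,DFK13}
gives a second proof, which follows a matrix product through
mutations and then applies the Lindstr\"om--Gessel--Viennot lemma to a
discrete Wronskian. The theorem is also a special case of the much
deeper positivity theorems of \cite{LS,GHKK}.

The closest earlier work is the proof by Gekhtman, Shapiro and
Vainshtein \cite[Corollary 4.2 and Proposition 5.4]{GSV}. They write
the variables as Hankel determinants in the moments $(X^k)_{1,1}$ of a
matrix $X$ in a Coxeter double Bruhat cell, and solve the inverse
moment problem for $X$. From this they find that each variable is a
monomial times a leading principal minor of a power of $X$, and they
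conclude by Lindstr\"om's lemma. Up to conventions, the matrix used
below and the formula of Theorem \ref{solution} are theirs.

Our contribution is a direct proof of this formula: we substitute it
into the $Q$-system. This removes the Hankel determinants and the
inverse problem, and it requires neither an induction on mutations nor
the Laurent phenomenon. The use of the Desnanot--Jacobi identity as an
exchange relation between minors of a factorized matrix is in the
spirit of \cite{FZ99,YZ}.

\subsection{The $Q$-system}

Put $I_r=\{1,\dots,r\}$. In the sign convention of \cite{DFK}, the
system is
\begin{equation}\label{qsys}
R_{\al,n+1}R_{\al,n-1}=R_{\al,n}^2+R_{\al-1,n}R_{\al+1,n},\qquad
R_{0,n}=R_{r+1,n}=1\qquad(\al\in I_r,\ n\in\Z).
\end{equation}
We write $\beta\sim\al$ if $\al,\beta\in I_r$ and $|\al-\beta|=1$. The
last term of the recursion is then $\prod_{\beta\sim\al}R_{\beta,n}$.

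\subsection{Initial data and Motzkin paths}

A \emph{Motzkin path} is a sequence $\bM=(m_1,\dots,m_r)\in\Z^r$ with
$|m_\al-m_\beta|\le 1$ whenever $\beta\sim\al$. We fix one throughout.
Its initial data $\bx_\bM$ are the $2r$ independent variables
$$
a_\al=R_{\al,m_\al},\qquad b_\al=R_{\al,m_\al+1}\qquad(\al\in I_r).
$$

\begin{lemma}\label{unique}
The system \eqref{qsys} has exactly one solution in $\Q(\bx_\bM)$ with
these initial data.
\end{lemma}
\begin{proof}
Solve the equation with index $(\al,n)$ for $R_{\al,n+1}$ if $n>m_\al$,
and for $R_{\al,n-1}$ if $n\le m_\al$. In the first case $n\ge m_\beta$
for all $\beta\sim\al$, so the other terms are known by increasing
induction on $n$. In the second case $n\le m_\beta+1$, and they are
known by decreasing induction. Each equation is used once. All values
are subtraction-free expressions in $\bx_\bM$, so we never divide by
zero.
\end{proof}

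\subsection{Outline of the paper}

We must show that every $R_{\al,n}$ lies in the semiring
$$
\mathcal P=\Z_{\ge0}[a_1^{\pm1},\dots,a_r^{\pm1},
b_1^{\pm1},\dots,b_r^{\pm1}].
$$
There are three steps.

\noindent{\bf Step 1.} We define a product $T$ of $2r$ elementary
matrices and one diagonal matrix. The path $\bM$ dictates the order of
the factors.

\noindent{\bf Step 2.} We check that the leading principal minors of
the powers of $T$, suitably normalized, satisfy \eqref{qsys}.

\noindent{\bf Step 3.} We expand these minors by the Cauchy--Binet
formula.

Section \ref{matrices} contains Step 1 and two lemmas on minors. Steps
2 and 3 are carried out in Section \ref{positivity}, where we also read
the result as a partition function for non-intersecting paths. Section
\ref{conclusion} explains what changes for other simply-laced algebras,
and the appendix lists the matrices for $A_3$.

\section{The transfer matrix and its minors}\label{matrices}

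All matrices have size $(r+1)\times(r+1)$, and $E_{p,q}$ denotes a
matrix unit. We write $\Delta_\beta(X)$ for the determinant of the
top left $\beta\times\beta$ block of $X$, with $\Delta_0(X)=1$.

\subsection{From Motzkin paths to matrices}

List the elements $\al$ of $I_r$ in order of increasing $m_\al$, in two
ways. In the list $(i_1,\dots,i_r)$ ties are broken by increasing
$\al$, and in the list $(j_1,\dots,j_r)$ they are broken by decreasing
$\al$. If $\beta\sim\al$, then $\beta$ precedes $\al$ in both lists, in
one, or in neither, according as $m_\al-m_\beta$ is $1$, $0$ or $-1$.
In other words,
\begin{equation}\label{count}
\text{$\beta$ precedes $\al$ in exactly }\
k_{\al\beta}:=1+m_\al-m_\beta\ \text{ of the two lists.}
\end{equation}
Introduce the Laurent monomials
\begin{equation}\label{weights}
\la_\al=\frac{b_\al}{a_\al},\qquad
w_\al=\frac1{b_\al^2}\prod_{\beta\sim\al}a_\beta\,
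\la_\beta^{k_{\al\beta}}\qquad(\al\in I_r),
\end{equation}
and set $\la_0=\la_{r+1}=1$.

\begin{defn}
The transfer matrix of $\bM$ is
\begin{equation}\label{defT}
T=L_{i_1}\cdots L_{i_r}\;D\;U_{j_r}\cdots U_{j_1},
\end{equation}
where
$$
L_\al=I+w_\al E_{\al+1,\al},\qquad U_\al=I+E_{\al,\al+1},\qquad
D={\rm diag}\Big(\frac{\la_1}{\la_0},\frac{\la_2}{\la_1},\dots,
\frac{\la_{r+1}}{\la_r}\Big).
$$
\end{defn}

Every factor has determinant $1$. Since \eqref{defT} is a Gauss
decomposition, we have $\Delta_\beta(T)=\Delta_\beta(D)=\la_\beta$.

\subsection{Incomplete powers of $T$}

The first lemma says that $\Delta_\beta$ counts an unfinished copy of
$T$ as a whole copy or not at all, depending on whether the factor with
index $\beta$ has been reached.

\begin{lemma}\label{incomplete}
Let $\ell\in\Z$, $0\le s,t\le r$ and $\beta\in I_r$. If $\beta$ occurs
$k$ times in the sequence $i_1,\dots,i_s,j_1,\dots,j_t$, then
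$$
\Delta_\beta\big(U_{j_t}\cdots U_{j_1}\,T^{\ell}\,
L_{i_1}\cdots L_{i_s}\big)
=\la_\beta^{-k}\,\Delta_\beta\big(T^{\ell+k}\big).
$$
\end{lemma}
\begin{proof}
Right multiplication by $L_\gamma$ adds a multiple of column $\gamma+1$
to column $\gamma$, and right multiplication by $U_\gamma$ adds column
$\gamma$ to column $\gamma+1$. So for any matrix $X$,
\begin{equation}\label{rules}
\begin{gathered}
\Delta_\beta(XL_\gamma)=\Delta_\beta(X)\quad(\gamma\ne\beta),\qquad
\Delta_\beta(XU_\gamma)=\Delta_\beta(X)\quad(\text{all }\gamma),\\
\Delta_\beta(XD)=\la_\beta\,\Delta_\beta(X).
\end{gathered}
\end{equation}
If $\beta\notin\{i_1,\dots,i_s\}$, we may therefore erase the factors
$L_{i_1},\dots,L_{i_s}$. Otherwise we may append the remaining factors
of $T$. This gives
$$
\Delta_\beta(XL_{i_1}\cdots L_{i_s})=
\begin{cases}
\Delta_\beta(X)&\text{if }\beta\notin\{i_1,\dots,i_s\},\\
\la_\beta^{-1}\Delta_\beta(XT)&\text{if }\beta\in\{i_1,\dots,i_s\}.
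\end{cases}
$$
The same argument with rows shows that
$\Delta_\beta(U_{j_t}\cdots U_{j_1}X)$ is $\Delta_\beta(X)$ if
$\beta\notin\{j_1,\dots,j_t\}$, and $\la_\beta^{-1}\Delta_\beta(TX)$
otherwise. Apply the two statements in succession.
\end{proof}

\subsection{The Desnanot--Jacobi identity}

Fix a matrix $H$ and $\al\in I_r$. For $p,q\in\{0,1\}$, let $P_{pq}$ be
the minor of $H$ with rows $1,\dots,\al-1,\al+p$ and columns
$1,\dots,\al-1,\al+q$. The Desnanot--Jacobi identity, for the last two
rows and columns of the top left block of size $\al+1$, states that
\begin{equation}\label{dj}
P_{00}P_{11}-P_{01}P_{10}=\Delta_{\al-1}(H)\,\Delta_{\al+1}(H).
\end{equation}
We use it in the following form.

\begin{lemma}\label{exchange}
For any matrix $H$ and any $\al\in I_r$,
$$
\Delta_\al(U_\al HL_\al)\,\Delta_\al(H)
-\Delta_\al(U_\al H)\,\Delta_\al(HL_\al)
=w_\al\,\Delta_{\al-1}(H)\,\Delta_{\al+1}(H).
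$$
\end{lemma}
\begin{proof}
A determinant is linear in its last row and in its last column, so
\begin{equation}\label{twobytwo}
\begin{pmatrix}
\Delta_\al(H)&\Delta_\al(HL_\al)\\
\Delta_\al(U_\al H)&\Delta_\al(U_\al HL_\al)
\end{pmatrix}
=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}P_{00}&P_{01}\\P_{10}&P_{11}\end{pmatrix}
\begin{pmatrix}1&1\\0&w_\al\end{pmatrix}.
\end{equation}
Take determinants and use \eqref{dj}.
\end{proof}

\section{Solution of the $Q$-system and positivity}\label{positivity}

\subsection{The variables $R_{\al,n}$ as principal minors}

\begin{thm}\label{solution}
For all $\al\in I_r$ and $n\in\Z$,
\begin{equation}\label{formula}
R_{\al,n}=a_\al\,\Delta_\al\big(T^{\,n-m_\al}\big).
\end{equation}
\end{thm}
\begin{proof}
Call the right-hand side $S_{\al,n}$. Then $S_{\al,m_\al}=a_\al$ and
$S_{\al,m_\al+1}=a_\al\la_\al=b_\al$. By Lemma \ref{unique}, it
suffices to show that the $S_{\al,n}$ satisfy the recursion.

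Fix $\al$ and $n$. Write $\al=i_s=j_t$, and extend a power of $T$ on
both sides, stopping just before the factors with index $\al$:
$$
H=U_{j_{t-1}}\cdots U_{j_1}\;T^{\,n-1-m_\al}\;L_{i_1}\cdots L_{i_{s-1}}.
$$
Lemma \ref{incomplete} with $\beta=\al$ and $k=0,1,2$ gives
$$
\Delta_\al(H)=\frac{S_{\al,n-1}}{a_\al},\qquad
\Delta_\al(U_\al H)=\Delta_\al(HL_\al)=\frac{S_{\al,n}}{a_\al\la_\al},
\qquad
\Delta_\al(U_\al HL_\al)=\frac{S_{\al,n+1}}{a_\al\la_\al^2}.
$$
For $\beta\sim\al$, the same lemma applies to $H$ with
$k=k_{\al\beta}$, by \eqref{count}. The resulting exponent is
$n-1-m_\al+k_{\al\beta}=n-m_\beta$, so
$$
\Delta_\beta(H)=\frac{S_{\beta,n}}{a_\beta\la_\beta^{k_{\al\beta}}}
\qquad(\beta\sim\al).
$$
Finally, $\Delta_0(H)=1$ and $\Delta_{r+1}(H)=\det H=1$. With these
values and \eqref{weights}, Lemma \ref{exchange} reads
$$
\frac{S_{\al,n+1}S_{\al,n-1}-S_{\al,n}^2}{b_\al^2}
=w_\al\prod_{\beta\sim\al}
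\frac{S_{\beta,n}}{a_\beta\la_\beta^{k_{\al\beta}}}
=\frac1{b_\al^2}\prod_{\beta\sim\al}S_{\beta,n},
$$
which is \eqref{qsys}.
\end{proof}

\begin{example}
For $r=2$ and $\bM=(1,0)$, the initial data are
$(a_1,b_1)=(R_{1,1},R_{1,2})$ and $(a_2,b_2)=(R_{2,0},R_{2,1})$. Both
lists are $(2,1)$, so $T=L_2L_1DU_1U_2$, with $w_1=b_2^2/(a_2b_1^2)$
and $w_2=a_1/b_2^2$. Formula \eqref{formula} gives
$$
R_{1,3}=a_1(T^2)_{1,1}=a_1\la_1^2(1+w_1+w_1w_2)
=\frac{b_1^2}{a_1}+\frac{b_2^2}{a_1a_2}+\frac1{a_2},
$$
in agreement with $R_{2,2}=(b_2^2+a_1)/a_2$ and
$R_{1,3}=(b_1^2+R_{2,2})/a_1$.
\end{example}

\subsection{Positivity for all $\al$ and $n$}

We arrive at the theorem of Di Francesco and Kedem.

\begin{thm}\label{main}
For every Motzkin path $\bM$, every $\al\in I_r$ and every $n\in\Z$,
the solution $R_{\al,n}$ of the $A_r$ $Q$-system is a Laurent
polynomial in $\bx_\bM$ with non-negative integer coefficients.
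\end{thm}
\begin{proof}
Each minor of $L_\gamma$, $U_\gamma$ or $D^{\pm1}$ is either $0$ or a
Laurent monomial in $\bx_\bM$ with coefficient $1$. By the
Cauchy--Binet formula, every minor of a product of such matrices lies
in $\mathcal P$. For $n\ge m_\al$ the matrix $T^{n-m_\al}$ is such a
product, and the claim follows from \eqref{formula}.

For $n<m_\al$, let $J={\rm diag}(1,-1,1,\dots)$. Conjugation by $J$
inverts $L_\gamma$ and $U_\gamma$, fixes $D$, and preserves principal
minors. Hence $\Delta_\al(T^{n-m_\al})=\Delta_\al(\bar T^{m_\al-n})$,
where
$$
\bar T=JT^{-1}J=U_{j_1}\cdots U_{j_r}\;D^{-1}\;L_{i_r}\cdots L_{i_1}
$$
is again such a product.
\end{proof}

\subsection{Path interpretation}

The Cauchy--Binet expansion has the usual description in terms of paths
\cite{LGV}. Write $T^{n-m_\al}$ (if $n\ge m_\al$) or $\bar T^{m_\al-n}$
(if $n<m_\al$) as the product $X_1\cdots X_N$ of its
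$N=(2r+1)|n-m_\al|$ factors. Form the graph with vertices $(x,h)$,
where $0\le x\le N$ and $1\le h\le r+1$, and with an edge
$(x-1,h)\to(x,h')$ of weight $(X_x)_{h,h'}$ whenever this entry is
non-zero.

\begin{cor}
For all $\al\in I_r$ and $n\in\Z$, the ratio $R_{\al,n}/a_\al$ is the
partition function of families of $\al$ vertex-disjoint paths on this
graph, from $(0,1),\dots,(0,\al)$ to $(N,1),\dots,(N,\al)$.
\end{cor}
\begin{proof}
The Cauchy--Binet formula is a sum over sequences of $\al$-element sets
$A_0,\dots,A_N$ with $A_0=A_N=\{1,\dots,\al\}$, of the product over $x$
of the minors of $X_x$ with rows $A_{x-1}$ and columns $A_x$. Such a
minor is non-zero exactly when $A_{x-1}$ can be joined to $A_x$ by
disjoint edges. These edges are then unique, and the minor is the
product of their weights.
\end{proof}

\begin{remark}
The monomials $\la_\al/\la_{\al-1}$ and $w_\al\la_\al/\la_{\al-1}$ are
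the weights $y_{2\al-1}(\bM)$ and $y_{2\al}(\bM)$ of \cite{DFK}. The
linear recursion for $R_{1,n}$, which is the starting point of that
paper, here follows from \eqref{formula} and the Cayley--Hamilton
theorem for $T$.
\end{remark}

\section{Conclusion}\label{conclusion}

The proof rests on one observation: the three kinds of steps of a
Motzkin path match the three possible values of $k$ in Lemma
\ref{incomplete}. As no Hankel determinants are involved, this is not
special to type $A$. We close by describing the extension to the other
simply-laced algebras, whose $Q$-systems were related to Coxeter double
Bruhat cells in \cite{Wil}. It quotes two results of Lie theory, neither
of which is needed for Theorem \ref{main}.

Let $\sim$ be adjacency in a simply-laced Dynkin diagram with nodes
$I_r$. Take $\prod_{\beta\sim\al}R_{\beta,n}$ as the last term of the
recursion, and keep the definitions of $\bM$, of the two lists and of
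the weights \eqref{weights}. In the simply connected group, with
Chevalley generators $e_\al,f_\al$, put $L_\al=\exp(w_\al f_\al)$ and
$U_\al=\exp(e_\al)$. Let $v_\beta$ be a highest weight vector of the
fundamental module $V(\omega_\beta)$, and let $D$ be the torus element
with $Dv_\beta=\la_\beta v_\beta$ for all $\beta$. Define
$\Delta_\beta(X)$ to be the coefficient of $v_\beta$ in $Xv_\beta$.

The rules \eqref{rules} hold because $f_\gamma v_\beta=0$ for
$\gamma\ne\beta$ and $e_\gamma v_\beta=0$ for all $\gamma$; their row
versions are the dual statements. Since $f_\al^2v_\al=0$, and dually
for $e_\al$, equation \eqref{twobytwo} holds with
$P_{pq}=\Delta_\al(e_\al^pHf_\al^q)$. By \cite[Theorem 1.17]{FZ99},
every group element $H$ satisfies
$$
P_{00}P_{11}-P_{01}P_{10}=\prod_{\beta\sim\al}\Delta_\beta(H),
$$
which replaces \eqref{dj}. Theorem \ref{solution} follows with the same
proof.

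For positivity, $V(\omega_\al)$ has a basis of weight vectors,
containing $v_\al$, in which all $e_\gamma^k/k!$ and $f_\gamma^k/k!$
have non-negative integer entries \cite[Theorem 22.1.7]{Lus}. In this
basis $L_\gamma$, $U_\gamma$ and $D^{\pm1}$ have entries in
$\mathcal P$. Theorem \ref{main} follows as before, with $J$ acting on
the space of weight $\mu$ by $(-1)^{{\rm ht}(\omega_\al-\mu)}$.

\appendix
\section{The case of $A_3$}

Up to a translation in time, there are nine Motzkin paths for $r=3$.
The table gives the transfer matrix \eqref{defT} and the weights
\eqref{weights} for each of them.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
\bM&T&b_1^2w_1&b_2^2w_2&b_3^2w_3\\ \hline
(0,0,0)&L_1L_2L_3\,D\,U_1U_2U_3&b_2&b_1b_3&b_2\\
(1,0,0)&L_2L_3L_1\,D\,U_1U_2U_3&b_2^2/a_2&a_1b_3&b_2\\
(0,1,0)&L_1L_3L_2\,D\,U_2U_1U_3&a_2&b_1^2b_3^2/(a_1a_3)&a_2\\
(0,0,1)&L_1L_2L_3\,D\,U_3U_1U_2&b_2&b_1a_3&b_2^2/a_2\\
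(1,1,0)&L_3L_1L_2\,D\,U_1U_2U_3&b_2&b_1b_3^2/a_3&a_2\\
(1,0,1)&L_2L_1L_3\,D\,U_1U_3U_2&b_2^2/a_2&a_1a_3&b_2^2/a_2\\
(0,1,1)&L_1L_2L_3\,D\,U_2U_3U_1&a_2&b_1^2b_3/a_1&b_2\\
(2,1,0)&L_3L_2L_1\,D\,U_1U_2U_3&b_2^2/a_2&a_1b_3^2/a_3&a_2\\
(0,1,2)&L_1L_2L_3\,D\,U_3U_2U_1&a_2&b_1^2a_3/a_1&b_2^2/a_2
\end{array}
$$

\end{document}
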